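\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}{Algorithm}
\renewcommand{\thealgorithm}{\Alph{algorithm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\term}[1]{\emph{#1}}
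\newcommand{\Root}{\mathsf{Root}}
\newcommand{\Blow}{\mathsf{Blow}}

\begin{document}

\title{A short proof of functorial destackification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bergh's functorial destackification theorem for
smooth tame Artin stacks with diagonalisable stabilisers over a general base.
We show that the toric algorithm can be run directly on a stack which is not
toroidal, by taking fixed loci of stabiliser elements as centres.
Functoriality with respect to base change, gerbes and smooth, stabiliser
preserving maps then follows from a diagonal argument over the countably many
local models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main theorem}

The coarse space of a smooth tame stack usually has quotient singularities.
To \term{destackify} the stack is to modify it, by blow-ups in smooth centres
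and roots of smooth divisors, until its coarse space is smooth and the stack
is a gerbe over a root stack of that space. The purpose of this paper is to
give a simpler proof of the following theorem of Bergh
\cite[Thm.~1.2]{bergh}. The terminology is recalled in
Section~\ref{sec-prel}.

\begin{theorem}[Functorial destackification]
\label{thm-main}
Let $S$ be a quasi-compact scheme. Every standard pair $(X,\bs{E})/S$ with
diagonalisable stabilisers admits a smooth, stacky blow-up sequence
$$
\Pi\colon (X_\ell,\bs{E}_\ell)\to\cdots\to(X_0,\bs{E}_0)=(X,\bs{E})
$$
which is a destackification. These sequences can be chosen functorially with
respect to arbitrary base change $S'\to S$, gerbes $X'\to X$, and smooth,
stabiliser preserving maps $X'\to X$.
\end{theorem}

Locally, $X$ is the quotient of an affine space by a diagonal action, and the
problem is toric. There are two obstacles to globalising the toric solution.

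The first is that the coordinate hyperplanes need not be components of
$\bs{E}$, so the toric centres might not glue. We observe that all the centres
one needs are fixed loci of stabiliser elements. After a few preliminary
blow-ups, the relevant elements are determined by how they act on the conormal
lines of the exceptional divisors. They then have global names, and their
fixed loci are smooth closed substacks of $X$. The toric induction now works
on $X$ itself, and no toroidal structure has to be constructed.

The second obstacle is that a root changes a whole divisor, whereas its order
is dictated by one singular point. This conflicts with functoriality for open
immersions. We therefore make no attempt to choose the steps canonically.
Instead, we record them as a \term{program}, which can be run on other stacks
too and which does nothing on a stack that is already destackified. Running a
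fixed program is functorial. Since there are only countably many local models,
we can concatenate programs which deal with them one after the other.

\subsection*{Earlier work}
The closest work is Bergh's own proof, and several of our ingredients come
from it. These are the conormal representation, the local coordinates and the
preliminary blow-ups, which are a variant of his divisorialification. Above
all, the combinatorial move in our Algorithm~\ref{alg-round}, and the pair of
numbers that it decreases, are those of his algorithm for stacky fans
\cite[Algorithm~A]{bergh}. That algorithm goes back in turn to the induction
on multiplicities in \cite{kkms}.

What we replace is the passage from fans to general stacks. In \cite{bergh},
this is done by alternating the toric algorithm with a second
divisorialification along distinguished divisors, under the control of the
independency index, the toroidal index, the divisorial type and the divisorial
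index along a divisor. The two observations above make all of this
unnecessary. We also need no stacky fans, no cotangent complex and no
deformation theory. The price is that our construction depends on a choice,
made once for all stacks, and is not economical in the number of blow-ups.

Bergh and Rydh \cite{br} extend the theorem to arbitrary tame stabilisers by
reducing to it, and Kresch \cite{kresch} adapts Bergh's algorithm so as to
restrict the orders of the roots. Other methods give related results, for
toroidal Deligne--Mumford stacks \cite{atw}, locally toric varieties
\cite{wlodarczyk} and tame quotient singularities \cite{buonerba}, but not the
sequence of smooth stacky blow-ups in Theorem~\ref{thm-main}. The idea of
using the character of a divisor to make local centres global also appears,
for cyclic groups and weighted blow-ups, in \cite{buonerba}. No result of any
of these papers is assumed here. Besides standard facts on algebraic stacks,
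we use only the two results stated in Appendix~\ref{app-tame}.

\subsection*{Outline of the paper}
Section~\ref{sec-prel} fixes the terminology. In Section~\ref{sec-local} we
attach a finite subgroup of $(\QQ/\ZZ)^n$ to each point and compute it in
local coordinates. In Section~\ref{sec-centres} we construct the centres and
describe the effect of a stacky blow-up on these groups. The theorem is proved
in Section~\ref{sec-algorithm}. The existence of local coordinates is well
known, but we include a proof in Appendix~\ref{app-tame}.

\section{Stacky blow-up sequences and functoriality}
\label{sec-prel}

\subsection{Basic terminology}
We follow \cite[\S2]{bergh}. An algebraic stack is \term{tame} if it has
finite inertia and linearly reductive stabilisers. It then has a coarse space
$\pi\colon X\to X_\cs$, whose formation commutes with flat base change. A
\term{standard pair} $(X,\bs{E})/S$ consists of a tame stack $X$, smooth and
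of finite presentation over $S$, and a finite ordered family $\bs{E}$ of
effective Cartier divisors which are smooth and have simple normal crossings
over $S$. These divisors are the \term{components}; they may be empty or
disconnected. From now on, a \term{pair} is a standard pair over a
quasi-compact scheme whose geometric stabilisers are diagonalisable. We often
omit $\bs{E}$ from the notation.

There are two kinds of \term{smooth stacky blow-ups}. The first is the blow-up
in a closed substack which is smooth over $S$, has positive codimension
everywhere and has normal crossings with $\bs{E}$. The components are replaced
by their strict transforms, followed by the exceptional divisor. The second is
the root stack of some order along a component. That component is replaced by
its root, which is placed last, and the others are pulled back. In both cases
the result is again a pair. A \term{smooth, stacky blow-up sequence} is a
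finite sequence of such operations.

\begin{definition}
\label{def-destack}
A pair $(X,\bs{E})/S$ is \term{destackified} if
\begin{enumerate}
\item $X_\cs$ is smooth over $S$, and the coarse spaces $E^i_\cs$ of the
components are smooth divisors on $X_\cs$ with simple normal crossings;
\item $\pi^*E^i_\cs=d_iE^i$ for some positive integers $d_i$;
\item the induced map from $X$ to the stack obtained from $X_\cs$ by taking a
$d_i$-th root of each $E^i_\cs$ is a gerbe.
\end{enumerate}
A \term{destackification} is a smooth, stacky blow-up sequence whose result is
destackified.
\end{definition}

\noindent
If the stabilisers are generically trivial in every fibre, then the gerbe in
(3) is automatically an isomorphism.

\subsection{Labels}
Let $\Lambda=\NN\times\NN$. We call $(r,k)\in\Lambda$ a \term{label} of
\term{generation} $r$. A \term{labelled pair} is a pair in which some of the
components, possibly none, carry distinct labels. We write $E^\lambda$ for the
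component with label $\lambda$, and put $E^\lambda=\emptyset$ if there is
none. Pull-backs, strict transforms and roots inherit labels.

\subsection{Functoriality}
A map $X'\to X$ is \term{stabiliser preserving} if the map of inertia stacks
$I_{X'}\to I_X\times_XX'$ is an isomorphism. We call a map of labelled pairs
\term{allowed} if it is a composition of base changes along maps $S'\to S$,
gerbes and smooth, stabiliser preserving maps, and if the non-empty components
of the source, with their labels, are the non-empty pull-backs of those of the
target. A construction of blow-up sequences is \term{functorial} if it
commutes with pull-back along allowed maps, up to steps with empty centre.

Smooth stacky blow-ups commute with pull-back along an allowed map, because
gerbes and smooth maps are flat and the centres are smooth over $S$. The
induced map between the modified pairs is again allowed.

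\section{Local coordinates and types}
\label{sec-local}

We represent elements of $\QQ/\ZZ$ by numbers in $[0,1)$ whenever we compare
or divide them. The \term{support} of $h\in(\QQ/\ZZ)^n$ is the set of indices
$j$ with $h_j\neq0$, and the support of a subset of $(\QQ/\ZZ)^n$ is the union
of the supports of its elements. For a subgroup $G$ and a set of indices $I$,
we put
$$
G_I=\{h\in G\mid \supp h\subseteq I\}.
$$
We write $D(A)$ for the diagonalisable group with character group $A$.

\subsection{The type of a point}
Let $\xi\colon\Spec k\to X$ be a geometric point of a labelled pair, with
stabiliser $\Delta_\xi=D(A)$. The conormal bundle of the closed substack
$\BB\Delta_\xi\subseteq X\times_S\Spec k$ is a representation $V(\xi)$ of
$\Delta_\xi$. Split it into lines, of weights $a_1,\ldots,a_n\in A$, such that
the conormal lines of the components through $\xi$ are among the summands. The
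indices of these summands are said to be \term{marked} by the corresponding
components, and they inherit any labels. Put
\begin{equation}
\label{eq-group}
G(\xi)=\{(\chi(a_1),\ldots,\chi(a_n))\mid\chi\in\Hom(A,\QQ/\ZZ)\}
\subseteq(\QQ/\ZZ)^n.
\end{equation}
The \term{type} of $\xi$ is this group together with the marks and labels. We
consider types up to renumbering the indices and up to adding unmarked indices
outside the support of the group. The type depends only on the point of $|X|$
underlying $\xi$.

\begin{definition}
\label{def-reduced}
Let $d_j(\xi)$ be the order of the cyclic group $G(\xi)_{\{j\}}$ if $j$ is
marked, and $1$ otherwise. In the first case we call it the \term{order at
$\xi$} of the component marking $j$. Put
$$
R(\xi)=\prod_j\tfrac{1}{d_j(\xi)}\ZZ/\ZZ\subseteq G(\xi),
\qquad
m(\xi)=[G(\xi):R(\xi)].
$$
An element $h\in G(\xi)$ is \term{reduced} if $h_j<1/d_j(\xi)$ for all $j$.
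The point $\xi$ is \term{good} if $m(\xi)=1$, and \term{bad} otherwise. A pair
is \term{good} if all its points are.
\end{definition}

Each coset of $R(\xi)$ contains exactly one reduced element. Hence $\xi$ is
bad if and only if it has a non-zero reduced element. For a toric stack with
its toric boundary, $m$ is the multiplicity of a cone and the reduced elements
are the lattice points of its fundamental parallelotope.

\begin{lemma}
\label{lem-allowed}
Allowed maps preserve types.
\end{lemma}
\begin{proof}
This is clear for base change. So let $f\colon X'\to X$ be a map over
$S=\Spec k$, with $k$ algebraically closed, taking a $k$-point $\xi'$ to
$\xi$. In both remaining cases $f$ is flat, so the conormal bundles of
$f^{-1}(\BB\Delta_\xi)$ and of the components are obtained by pull-back.

If $f$ is a gerbe, then $f^{-1}(\BB\Delta_\xi)=\BB\Delta_{\xi'}$, and
$\Delta_{\xi'}\to\Delta_\xi$ is dual to an inclusion $A\subseteq A'$. The
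weights are unchanged and every $\chi\colon A\to\QQ/\ZZ$ extends to $A'$, so
$G(\xi')=G(\xi)$.

If $f$ is smooth and stabiliser preserving, then
$f^{-1}(\BB\Delta_\xi)=[W/\Delta_\xi]$ for a smooth algebraic space $W$ with
trivial action. Thus $V(\xi')$ is the sum of $V(\xi)$ and unmarked lines of
weight zero.
\end{proof}

\subsection{Models and charts}
A \term{model} is a labelled pair over $\ZZ$ of the form
$$
M=[\Spec\ZZ[x_1,\ldots,x_n]/D(A)],
$$
where $A$ is a finite abelian group, $x_j$ is homogeneous of degree
$a_j\in A$, and the components are some of the hyperplanes $V(x_j)$. Up to
isomorphism, there are countably many models. The group $G$ at the origin is
given by \eqref{eq-group}.

\begin{lemma}
\label{lem-model}
Let $\eta$ be a point of a model, and let $I=\{j\mid x_j(\eta)=0\}$. Then
$G(\eta)=G_I$. The indices in $I$ have the same marks, labels and numbers
$d_j$ as at the origin, and the other indices are unmarked. In particular, the
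reduced elements at $\eta$ are the reduced elements at the origin with support
in $I$.
\end{lemma}
\begin{proof}
The stabiliser of $\eta$ is dual to $A/\langle a_j\mid j\notin I\rangle$. The
stratum where exactly the $x_j$ with $j\in I$ vanish has conormal weights
$a_j$, for $j\in I$. It is a gerbe over a torus, so the remaining weights of
$V(\eta)$ are zero. Hence $G(\eta)$ is obtained from those $\chi$ which kill
the $a_j$ with $j\notin I$, that is, $G(\eta)=G_I$. The rest is immediate.
\end{proof}

Our uses of the next proposition are local on $S$, so we tacitly pass to
affine open subschemes of $S$ when applying it. It is proved in
Appendix~\ref{app-tame}.

\begin{prop}
\label{prop-chart}
Let $\xi$ be a point of a labelled pair $X$ over an affine scheme $S$. Let $M$
be the model defined by the group $A$ and the weights, marks and labels at
$\xi$. Then there is a diagram with cartesian squares and \'etale horizontal
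maps
$$
\xymatrix{
X\ar[d] & X'\ar[l]\ar[r]\ar[d] & M_S\ar[d]\\
X_\cs & Y\ar[l]\ar[r] & (M_S)_\cs
}
$$
in which $Y$ is affine and the upper maps are allowed. Moreover, $\xi$ lifts
to a point of $X'$ at which $x_j$ vanishes whenever $j$ is marked or
$a_j\neq0$.
\end{prop}

We call such a diagram a \term{chart at $\xi$}. By Lemma~\ref{lem-allowed},
the types of its points are described by Lemma~\ref{lem-model}, with
$G=G(\xi)$. It follows that only finitely many types occur on a pair, and that
the order of a component is locally constant on that component.

\begin{prop}
\label{prop-good}
A good pair in which each component has constant order is destackified.
\end{prop}
\begin{proof}
We take the orders of the components as the integers in
Definition~\ref{def-destack}. The conditions can then be checked \'etale
locally on $X_\cs$, and hence on the model of a chart. There
$G=\prod\frac1{d_j}\ZZ/\ZZ$, so a relation $\sum n_ja_j=0$ holds if and only
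if $d_j$ divides $n_j$ for every $j$. Thus the subgroup $A'\subseteq A$
generated by the weights is $\bigoplus\ZZ/d_j\ZZ$, and the coarse space is the
affine space with coordinates $x_j^{d_j}$. The coarse space of $V(x_j)$ is
$V(x_j^{d_j})$. This proves (1) and (2). Since $d_j=1$ for unmarked $j$, the
root stack in (3) is $[\Aff^n_S/D(A')]$. The model is a gerbe over it because
$D(A)\to D(A')$ is faithfully flat.
\end{proof}

\section{Fixed loci and their blow-ups}
\label{sec-centres}

Our centres will be defined as sets. Since $S$ may be non-reduced, we have to
explain their substack structure.

\begin{definition}
A subset $Z\subseteq|X|$ is a \term{fixed locus} if, in every chart at every
point $\xi$, it is either empty or the set underlying $V(x_j\mid j\in J)$,
where $J\neq\emptyset$ is the support of a subset of $G(\xi)$.
\end{definition}

\begin{lemma}
\label{lem-centre}
A fixed locus $Z$ underlies a unique closed substack which is smooth over $S$.
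In a chart as above, this substack is empty or equal to $V(x_j\mid j\in J)$.
In particular, it has positive codimension and normal crossings with $\bs{E}$.
\end{lemma}
\begin{proof}
Consider a chart meeting $Z$. Write $X'=[\Spec B/D(A)]$, where $B$ is an
$A$-graded ring with $Y=\Spec B_0$. The $x_j$ generate $B$ over $B_0$, and
each of them has a power in $B_0$, so $B$ is a finite $B_0$-module. Let
$K=\langle a_j\mid j\notin J\rangle$. For $j\in J$ there is an element
$h\in G(\xi)_J$ with $h_j\neq0$. It comes from a homomorphism $\chi$ which
kills $K$ but not $a_j$. Hence $a_j\notin K$.

The substack $Z'=V(x_j\mid j\in J)$ of $X'$ is smooth over $S$, and its graded
ring vanishes in all degrees outside $K$. Let $Z''$ be another closed substack
with the same underlying set which is smooth over $S$, and let $C$ be the
corresponding graded quotient of $B$. The fibres of $Z'$ and $Z''$ over $S$
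are reduced, and therefore equal. So for $a\notin K$ the finite $B_0$-module
$C_a$ has zero fibres over $S$, and it vanishes by Nakayama's lemma. In
particular, $x_j=0$ in $C$ for $j\in J$, so $Z''\subseteq Z'$. A closed
immersion between flat, finitely presented $S$-stacks which is an isomorphism
on fibres is an isomorphism. Thus $Z''=Z'$.

The same argument applies when $Y$ is replaced by an affine scheme \'etale
over it. Hence the substacks $Z'$ agree on the overlaps of the charts and
descend to $X$.
\end{proof}

By uniqueness, if $Z$ and its preimage under an allowed map are both fixed
loci, then the second substack is the pull-back of the first. So functoriality
of our centres need only be checked on points.

A stacky blow-up does not change types away from its centre. Over the centre,
we have the following two rules.

\begin{lemma}[Roots]
\label{lem-root}
Consider the root of order $c$ of a component which marks the index $p$ at
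$\xi$, and let $\xi'$ lie over $\xi$. Then $G(\xi')$ is the preimage of
$G(\xi)$ under multiplication of the $p$-th coordinate by $c$, with the same
marks and labels. Dividing the $p$-th coordinate by $c$ is a bijection from
the reduced elements at $\xi$ to those at $\xi'$. In particular,
$m(\xi')=m(\xi)$.
\end{lemma}
\begin{proof}
The root stack of a model is the model in which $x_p$ is replaced by
$x_p^{1/c}$, of degree $b$ in $(A\oplus\ZZ b)/\langle cb-a_p\rangle$. This
gives the first statement. It follows that $d_p$ is multiplied by $c$ and that
the other $d_j$ are unchanged, which gives the second.
\end{proof}

\begin{lemma}[Blow-ups]
\label{lem-blow}
Consider the blow-up of a fixed locus which is given by the set $J$ in a chart
at $\xi$, and let $\xi'$ lie over $\xi$. Then there are an index $p\in J$ and
a set of indices $I\ni p$ such that
$$
G(\xi')=\beta(G(\xi))_I,
\qquad\text{where}\quad
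\beta(h)_j=
\begin{cases}
h_j-h_p & \text{if } j\in J\setminus\{p\},\\
h_j & \text{otherwise.}
\end{cases}
$$
The index $p$ is marked by the exceptional divisor, the indices in
$I\setminus\{p\}$ keep their marks and labels, and the others are unmarked.
Furthermore,
\begin{enumerate}
\item[(i)] $G(\xi')_{I\setminus\{p\}}=G(\xi)_{I\setminus\{p\}}$, and hence
$d_j(\xi')=d_j(\xi)$ for $j\in I\setminus\{p\}$;
\item[(ii)] $m(\xi')\,d_p(\xi')\leq m(\xi)\,d_p(\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The blow-up of the model is covered by models indexed by $p\in J$. In the
$p$-th one, $x_j$ is replaced by $x_j/x_p$, of degree $a_j-a_p$, for
$j\in J\setminus\{p\}$, and the exceptional divisor is $V(x_p)$. The
description of the type now follows from Lemma~\ref{lem-model}.

The automorphism $\beta$ of $(\QQ/\ZZ)^n$ preserves the $p$-th coordinate, and
it fixes every element whose $p$-th coordinate is zero. This proves (i). It
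also shows that $Q=\{h\in R(\xi)\mid h_p=0\}$ is a subgroup of
$\beta(G(\xi))$, of index $m(\xi)d_p(\xi)$. By (i), the intersection of $Q$
with $G(\xi')$ is $\{h\in R(\xi')\mid h_p=0\}$, which has index
$m(\xi')d_p(\xi')$ in $G(\xi')$. This proves (ii).
\end{proof}

\section{The destackification algorithm}
\label{sec-algorithm}

\subsection{Naming the reduced elements}
The \term{signature} of $h\in G(\xi)$ is the function $\Lambda\to\QQ/\ZZ$
whose value at $\lambda$ is $h_j$ if the index $j$ has label $\lambda$, and
zero if no index has this label. A labelled pair is \term{well labelled} if,
at each point, zero is the only reduced element of signature zero.

On such a pair, a reduced element at a point is determined by its signature.
Indeed, if $h$ and $h'$ are reduced and have the same signature, then the
reduced representative of $h-h'$ has signature zero. So $h-h'\in R(\xi)$, and
$h=h'$.

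For any labelled pair, let $J_0(\xi)$ be the support of the set of reduced
elements of signature zero at $\xi$. In the situation of Lemma~\ref{lem-blow},
suppose that the exceptional divisor is given a label. A reduced element $h$
of signature zero at $\xi'$ then has $h_p=0$, so by part (i) it is also a
reduced element of signature zero at $\xi$. Thus
\begin{equation}
\label{eq-drop}
J_0(\xi')\subseteq J_0(\xi)\setminus\{p\}.
\end{equation}
In particular, such blow-ups preserve well labelled pairs. So do roots, by
Lemma~\ref{lem-root}.

\begin{algorithm}[Labelling]
\label{alg-label}
Given a pair without labels, the algorithm produces a functorial sequence of
ordinary blow-ups. The resulting pair is well labelled, and its labels have
generation $0$.
\begin{itemize}
\item[\bf A1.] [Finished?] Stop if $J_0(\xi)$ is empty for all $\xi$.
Otherwise, let $k$ be the maximum of $|J_0(\xi)|$.
\item[\bf A2.] [Blow up.] Blow up the locus where $|J_0(\xi)|=k$, and give the
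exceptional divisor the label $(0,k)$. Return to Step~A1.
\end{itemize}
\end{algorithm}
\begin{proof}[Proof of correctness of Algorithm~\ref{alg-label}]
Let $\eta$ be a point of a chart at $\xi$, with $I$ as in
Lemma~\ref{lem-model}. That lemma gives $J_0(\eta)\subseteq J_0(\xi)$, with
equality if and only if $J_0(\xi)\subseteq I$. Hence the centre is a fixed
locus, given by $J=J_0(\xi)$ at each of its points $\xi$. As $p\in J$, the
maximum drops by \eqref{eq-drop}, so the algorithm terminates. Under an
allowed map, the preimage of the centre is either empty or the maximal locus
for the same value of $k$. So the sequence and its labels are functorial.
\end{proof}

\subsection{Programs}
Let $X$ be well labelled, and let $g\colon\Lambda\to\QQ/\ZZ$ be a non-zero
function with finite support. Put
$$
Z(g)=\{\xi\in|X|\mid\text{some reduced element at $\xi$ has signature $g$}\}.
$$
By Lemma~\ref{lem-model}, this set is empty in a chart at a point
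$\xi\notin Z(g)$. In a chart at a point $\xi\in Z(g)$, it is
$V(x_j\mid j\in\supp h)$, where $h$ is the unique reduced element at $\xi$ of
signature $g$. Hence $Z(g)$ is a fixed locus. Only finitely many of the sets
$Z(g)$ are non-empty, and their union is the set of bad points.

\begin{definition}
A \term{program of generation $r$} is a finite list of instructions of the
following two forms, where $\lambda$ is a label of generation $r$.
\begin{itemize}
\item $\Root(\lambda,c)$: take the root of order $c$ of $E^\lambda$.
\item $\Blow(g,\lambda)$: blow up $Z(g)$ and give the exceptional divisor the
label $\lambda$.
\end{itemize}
Different instructions of the second form must assign different labels.
\end{definition}

A program of generation $r$ can be run on any well labelled pair which has no
labels of generation $r$. It yields a smooth, stacky blow-up sequence of well
labelled pairs, possibly with some empty steps.

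\begin{lemma}
\label{lem-program}
Running a program commutes with pull-back along allowed maps. When a program
is run on a good pair, all its steps are empty.
\end{lemma}
\begin{proof}
Membership of $Z(g)$ depends only on the type, so the first statement follows
from Lemmas~\ref{lem-allowed} and~\ref{lem-centre}. On a good pair every
$Z(g)$ is empty. By induction on the instructions, the pair is never modified
and every $E^\lambda$ of generation $r$ remains empty.
\end{proof}

\subsection{A program for a given pair}
Fix $r\geq1$. We call the labels of generation $r$ \term{new}, as well as the
indices which carry them. All other labels and indices, including the unmarked
indices, are \term{old}. Let $s(\xi)$ be the number of old indices in the
support of $G(\xi)$. We order the values of
$$
\iota(\xi)=(s(\xi),m(\xi))\in\NN^2
$$
lexicographically. By Lemma~\ref{lem-root}, an instruction $\Root(\lambda,c)$
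with $\lambda$ new preserves $\iota$, and the preimage of any $Z(g)$ is
$Z(g')$, where $g'$ is obtained from $g$ by dividing $g(\lambda)$ by $c$.

In the situation of Lemma~\ref{lem-blow}, we have $J\subseteq\supp G(\xi)$,
and therefore $\supp G(\xi')\subseteq I\cap\supp G(\xi)$. If the exceptional
divisor gets a new label, it follows that $s(\xi')\leq s(\xi)$, and that
\begin{equation}
\label{eq-s}
s(\xi')=s(\xi)\quad\Longrightarrow\quad
\text{$p$ is new at $\xi$, and every old index in $J$ lies in $I$.}
\end{equation}

\begin{algorithm}[Improvement along $Z(g)$]
\label{alg-round}
Given a well labelled pair $X$ and a function $g\neq0$ with
$Z(g)\neq\emptyset$, the algorithm performs finitely many instructions of
generation $r$. The centres of its ordinary blow-ups lie over $Z(g)$. Every
point $\xi'$ of the resulting pair which lies over a point $\xi\in Z(g)$
satisfies $\iota(\xi')<\iota(\xi)$.
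\begin{itemize}
\item[\bf B0.] [Initialise.] Choose an integer $N\geq2$ which annihilates
$G(\xi)$ for all $\xi\in|X|$.
\item[\bf B1.] [Take roots.] For each new label $\lambda$ such that
$g(\lambda)=c/N$ with $1<c<N$, perform $\Root(\lambda,c)$. Let $g_0$ be
obtained from $g$ by replacing these values by $1/N$.
\item[\bf B2.] [Blow up.] For $\nu=1,\ldots,N-1$, choose an unused new label
$\lambda_\nu$, perform $\Blow(g_{\nu-1},\lambda_\nu)$, and put
$$
g_\nu(\lambda)=
\begin{cases}
1/N & \text{if }\lambda=\lambda_\nu,\\
\max(g_{\nu-1}(\lambda)-1/N,\,0) & \text{otherwise.}
\end{cases}
$$
\end{itemize}
\end{algorithm}
\begin{proof}[Proof of correctness of Algorithm~\ref{alg-round}]
Let $X_\nu$ be the pair obtained after the roots and $\nu$ blow-ups, and let
$Z_\nu=Z(g_\nu)\subseteq|X_\nu|$. The set $Z_0$ is the preimage of $Z(g)$. For
$\nu\geq1$, the set $Z_\nu$ is contained in $E^{\lambda_\nu}$, so it lies over
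$Z_{\nu-1}$. This proves the statement about the centres. Note also that on
new labels each $g_\nu$ takes only the values $0$ and $1/N$.

Consider points $\xi_{N-1}\mapsto\cdots\mapsto\xi_0$ with $\xi_\nu\in|X_\nu|$
and $\xi_0\in Z_0$. The roots preserve $\iota$ and the blow-ups do not
increase $s$. We may therefore assume that $s(\xi_\nu)$ is constant, and we
must show that $m(\xi_{N-1})<m(\xi_0)$.

Suppose that $\xi_{\nu-1}\in Z_{\nu-1}$, and that the reduced element $h$ of
signature $g_{\nu-1}$ at $\xi_{\nu-1}$ satisfies $Nh=0$. For $\nu=1$ this
holds by Lemma~\ref{lem-root} and Step~B1. Apply Lemma~\ref{lem-blow} to
$\xi_\nu\mapsto\xi_{\nu-1}$, with $J=\supp h$. By \eqref{eq-s} the index $p$
is new, so $h_p=1/N$. Hence $h'=\beta(h)$ is given by
\begin{equation}
\label{eq-step}
h'_p=1/N,\qquad h'_j=\max(h_j-1/N,\,0)\quad\text{for }j\neq p.
\end{equation}
The support of $h'$ consists of $p$ and some old indices in $J$, so it lies in
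$I$ by \eqref{eq-s}. Thus $h'\in G(\xi_\nu)$. Its signature is $g_\nu$, and
$Nh'=0$. By Lemma~\ref{lem-blow}(i), we have $h'_j<1/d_j(\xi_\nu)$ for all
$j\neq p$. There are two cases.
\begin{enumerate}
\item[(a)] If $d_p(\xi_\nu)<N$, then $h'$ is reduced. So $\xi_\nu\in Z_\nu$,
and the argument can be repeated with $h'$ in place of $h$. The next index $p$
is the same as this one, since it is the only new index in the support of
$h'$.
\item[(b)] If $d_p(\xi_\nu)\geq N$, then no reduced element at $\xi_\nu$ has
$p$-th coordinate $1/N$. So $\xi_\nu\notin Z_\nu$, and the remaining blow-ups
are isomorphisms near $\xi_\nu$.
\end{enumerate}
Case (b) occurs for some $\nu\leq N-1$. Indeed, after $N-1$ applications of
\eqref{eq-step}, the element $h'$ has support $\{p\}$ and order $N$, which
forces $d_p\geq N$. On the other hand $d_p(\xi_0)<N$, because the initial
element $h$ is reduced and has $h_p=1/N$. For the value of $\nu$ at which (b)
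occurs, repeated use of Lemma~\ref{lem-blow}(ii) gives
\[
m(\xi_{N-1})=m(\xi_\nu)\leq
\frac{d_p(\xi_0)}{d_p(\xi_\nu)}\,m(\xi_0)<m(\xi_0).\qedhere
\]
\end{proof}

\begin{example}
Let $G(\xi)$ be generated by $h=\frac15(2,3)$, where the first index is new
and the second is unmarked. Let $g$ be the signature of $h$, and take $N=5$. A
square root turns $h$ into $\frac15(1,3)$. At the origins of the patches with
$p=1$, three blow-ups turn it into $\frac15(1,2)$, $\frac15(1,1)$ and
$\frac15(1,0)$. The successive values of $(m,d_1)$ after the root are $(5,2)$,
$(10,1)$, $(5,2)$ and $(2,5)$. So $m$ may grow temporarily, but $md_1$ does
not. On the exceptional divisors in the patches with $p=2$, the number $s$
drops to $0$.
\end{example}

\begin{prop}
\label{prop-program}
For every well labelled pair without labels of generation $r$, there is a
program of generation $r$ which turns it into a good pair.
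\end{prop}
\begin{proof}
Suppose that there are bad points. Let $\mu$ be the maximum of $\iota$ on
them, and cover the bad points with $\iota=\mu$ by sets $Z(g^1),\ldots,Z(g^l)$,
with $l$ minimal. Apply Algorithm~\ref{alg-round} to $g^1$. All points of
$Z(g^1)$ are bad, so afterwards $\iota<\mu$ at every point over $Z(g^1)$. Over
the complement of $Z(g^1)$, only roots are taken. These preserve $\iota$ and
turn each $Z(g^i)$ into a set of the same form. Hence either the pair has
become good, or $(\mu,l)$ has decreased lexicographically. After finitely many
repetitions the pair is good, and the instructions performed form the required
program.
\end{proof}

\subsection{One list of programs for all pairs}
Let $M_1,M_2,\ldots$ be an enumeration of the well labelled models whose
labels have generation $0$. We choose programs $P_1,P_2,\ldots$ recursively,
once and for all. Having chosen $P_1,\ldots,P_{r-1}$, we run them in this
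order on $M_r$. By Proposition~\ref{prop-program}, we can then choose a
program $P_r$ of generation $r$ which turns the result into a good pair.

\begin{algorithm}[Destackification]
\label{alg-main}
Given a pair without labels, the algorithm produces a functorial
destackification. Empty steps are omitted.
\begin{itemize}
\item[\bf C1.] [Label.] Run Algorithm~\ref{alg-label}.
\item[\bf C2.] [Run the programs.] For $r=1,2,\ldots$, go to Step~C3 if the
pair is good, and otherwise run the whole of $P_r$.
\item[\bf C3.] [Split components.] Go through the components present after
Step~C2, from first to last. For each of them, and for $d=2,3,\ldots$, blow up
the part of the component on which its order is $d$.
\end{itemize}
\end{algorithm}
\begin{proof}[Proof of correctness of Algorithm~\ref{alg-main}]
Let $X$ be the pair obtained in Step~C1, and cover it by finitely many charts.
Their models are well labelled, by Lemma~\ref{lem-model}, so they are among
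$M_1,\ldots,M_r$ for some $r$. For $i\leq r$, the programs $P_1,\ldots,P_i$
make $M_i$ good, and by Lemma~\ref{lem-program} the later programs leave the
result unchanged. Programs commute with the allowed maps
$X\leftarrow X'\to M_i$ of a chart, and allowed maps preserve types. Hence
$P_1,\ldots,P_r$ make $X$ good, and Step~C2 terminates.

The order of a component is locally constant and takes finitely many values.
So Step~C3 consists of finitely many blow-ups in open and closed parts of
components. Each of them leaves the stack unchanged and makes its centre a
component of its own. Afterwards the pair is still good and every component
has constant order. By Proposition~\ref{prop-good}, it is destackified.

It remains to check functoriality. We have seen that Step~C1 is functorial,
including its labels. By Lemma~\ref{lem-program}, Step~C2 has the same
non-empty steps as the entire list $P_1,P_2,\ldots$. This list does not depend
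on the pair, and running it commutes with allowed maps. Finally, Step~C3 is
functorial because allowed maps preserve the orders of the components.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\begin{remark}
Steps~C1 and~C2 are empty on a good pair. By functoriality, the
destackification is therefore an isomorphism over the open set of good points
of $(X,\bs{E})$. Empty components of $\bs{E}$ play no role in the
construction, and the ordering of $\bs{E}$ is used only to order the trivial
blow-ups in Step~C3.
\end{remark}

\appendix
\section{Charts for tame stacks}
\label{app-tame}

We prove Proposition~\ref{prop-chart} from the following two results.
\begin{enumerate}
\item[(T)] \cite[Thm.~3.2]{aov}. Let $X$ be a tame stack of finite
presentation over a scheme. Then $\pi_*$ is exact on quasi-coherent sheaves.
\'Etale locally on $X_\cs$, we have $X=[W/H]$, where $W$ is finite and
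finitely presented over $X_\cs$ and $H$ is a finite, locally free group
scheme.
\item[(L)] \cite[Props.~6.5 and~6.7, Thm.~6.12]{rydh}. Let $f$ be a
representable \'etale map between algebraic stacks with finite inertia. The
points at which $f$ induces an isomorphism of stabilisers form an open
substack, on which $f$ is stabiliser preserving. If $f$ is stabiliser
preserving, then $f_\cs$ is \'etale and $f$ is its base change.
\end{enumerate}
The strategy of extending a torsor from the residual gerbe is taken from
\cite{aov}, and the argument for smoothness at the fixed point from
\cite[Appendix~A]{bergh}.

\begin{proof}[Proof of Proposition~\ref{prop-chart}]
Let $O$ be the strict henselisation of $X_\cs$ at $\pi(\xi)$, with residue
field $k$, and put $X_O=X\times_{X_\cs}\Spec O$. By (T), taking global
sections is exact on quasi-coherent sheaves on $X_O$, and there is a finite,
locally free cover $q\colon W\to X_O$ with $W$ finite over $O$. The reduced
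closed fibre $\mathcal{G}$ of $X_O$ has a single point, so it is a gerbe over
a field. By exactness this field is a quotient of $O$, hence equal to $k$.
Gerbes are smooth and $k$ is separably closed, so $\mathcal{G}$ has a
$k$-point. Its stabiliser is of multiplicative type, and thus split. So
$\mathcal{G}=\BB\Delta_k$, where $\Delta=D(A)$.

\emph{Extending line bundles.} Let $L$ be a line bundle on $\mathcal{G}$, and
put $\mathcal{V}=q_*\mathcal{O}_W$. The pull-back of $L$ to the finite
$k$-scheme $q^{-1}(\mathcal{G})$ is trivial. Hence $L$ embeds in
$\mathcal{V}|_{\mathcal{G}}$, necessarily as a direct summand. By exactness, a
projector onto $L$ lifts to some $e\in\End(\mathcal{V})$. This ring embeds in
the finite $O$-algebra $\End(q^*\mathcal{V})$, so the commutative algebra
$O[e]$ is finite over $O$. As $O$ is henselian, $O[e]$ is a product of local
rings, and the projector lifts to an idempotent in it. The image of this
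idempotent is a line bundle on $X_O$ extending $L$.

\emph{A presentation.} Write $\Delta=\prod\mu_{n_i}$. A $\Delta$-torsor is a
family of line bundles $L_i$ with trivialisations of $L_i^{\otimes n_i}$.
Trivialisations extend from $\mathcal{G}$ to $X_O$, by exactness and because
$O$ is local. So the torsor $\Spec k\to\mathcal{G}$ extends to $X_O$. By a
limit argument, it extends to a torsor $U\to X'=X\times_{X_\cs}Y$ for some
affine \'etale neighbourhood $Y$ of $\pi(\xi)$, over which we may assume that
$W$ is defined. Since $|X'|=|Y|$, we can make $X'$ as small as we like by
shrinking $Y$.

The stack $U$ has finite inertia, so the locus where its stabilisers are
non-trivial is closed. The image of this locus in $X'$ is closed and misses
$\mathcal{G}$. After shrinking, $U$ is therefore an algebraic space. It has a
finite, locally free cover by the affine scheme $U\times_{X'}W$, so it is
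affine. Thus $X'=[U/\Delta]$, and $\xi$ lifts to a fixed geometric point
$u\colon\Spec\bar k\to U$.

\emph{Smoothness.} The scheme $U$ is flat and of finite presentation over $S$.
The closed immersion $\BB\Delta_{\bar k}\to X'\times_S\Spec\bar k$ is regular,
since both stacks are smooth over $\bar k$. Its flat pull-back
$\Spec\bar k\to U\times_S\Spec\bar k$ is then regular too. Hence $U$ is smooth
over $S$ at $u$, with relative cotangent space $V(\xi)$. The same argument
applies to the intersection of the components through $\xi$. So local
equations of these components have independent differentials at $u$.

\emph{Coordinates.} The ring of functions on $U$ is $A$-graded, and the ideals
of the components are homogeneous. We can therefore choose homogeneous
functions $x_1,\ldots,x_n$, of degrees $a_1,\ldots,a_n$, whose differentials
form a basis of $V(\xi)$, such that the $x_j$ with marked index are equations
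near $u$ for the corresponding components. Functions of non-zero degree vanish
at the fixed point $u$. The $x_j$ define an equivariant map $U\to\Aff^n_S$
which is \'etale at $u$, and hence a representable map $X'\to M_S$ which is
\'etale at the image of $u$. The stabilisers of this point and of its image in
$M_S$ are both $\Delta$. Shrink $Y$ so that the map becomes \'etale and, by
(L), stabiliser preserving. Shrink it further so that the components not
passing through $\xi$ become empty and the others are cut out by their
equations $x_j$. By (L), we obtain the required diagram.
\end{proof}

\end{document}
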